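\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\dd{\mathbf{d}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}

\begin{document}

\title[The Hasse principle for linear spaces]
{The Hasse principle for linear spaces on \\ complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
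Must a smooth complete intersection of large dimension contain a rational
$r$-plane if it contains one over every completion? For $r\geq 1$ we answer
this for every multidegree and every number field. If the field has a real
place, the answer is yes exactly for quadrics, for intersections of two
quadrics, and when all the degrees are odd. In all other cases there are
counter-examples of every dimension at least $10r+8$. Moreover, the rational
points of any projective variety over such a field arise as the set of
rational lines on a smooth quartic hypersurface. Deciding whether a smooth
quartic contains a rational line is therefore equivalent to Hilbert's tenth
problem over the field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A guiding principle in the study of Diophantine equations is that local
solubility should imply global solubility once there are enough variables.
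For rational points this is a theorem: Birch \cite{Bir62} proved the Hasse
principle for all smooth hypersurfaces over $\QQ$ whose dimension is large in
terms of the degree.

Jahnel and Loughran \cite{JL15} raised the corresponding question for linear
subspaces. A projective variety $X \subset \PP^n$ over a number field $k$
\emph{fails the Hasse principle for $r$-planes} if it contains an $r$-plane
over each completion of $k$, but none over $k$. Equivalently, the Fano scheme
$F_r(X)$ of $r$-planes on $X$ fails the usual Hasse principle. They showed
that this can happen for lines on cubic surfaces, and that it cannot happen
for $r$-planes on a smooth intersection of two quadrics of dimension $2r$.
An intersection of two quadrics in $\PP^5$ which fails the Hasse principle
for lines was later given by Frei and Ji \cite{FJ24}.

These counter-examples have small dimension, and $F_r(X)$ is either finite or
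a torsor under an abelian variety. In large dimension, all results known to us
are positive. There is always an $r$-plane over $k$ if the degrees are odd
\cite{Bir57}, or if $k$ is totally imaginary \cite{Pec49}. Brandes
\cite{Bra14} has given an asymptotic formula for the number of rational
linear spaces, as a product of local densities. Very recently, Browning, Chan
and Rome \cite{BCR26} proved the Hasse principle for $r$-planes on smooth
intersections of two quadrics in at least $3r+8$ variables. One might thus
expect Birch's theorem to extend from points to lines. This is not the case.

\begin{theorem}\label{thm:quartic}
Let $k$ be a number field with a real place. Then for every $m \geq 14$ there
is a smooth quartic hypersurface of dimension $m$ over $k$ which fails the
Hasse principle for lines.
\end{theorem}

The equations are simple. Take $k=\QQ$ and
$$P_1 = y_0y_2 - y_1^2, \qquad P_2 = y_0^2 - 17y_2^2 - 2y_3^2.$$
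The curve $Y \subset \PP^3$ given by $P_1=P_2=0$ is the counter-example to the
Hasse principle of Lind and Reichardt \cite{Rei42}. In the variables
$u_0,\dots,u_3$, $v_0,\dots,v_3$ and $w_0,\dots,w_{M-1}$, where $M \geq 8$,
consider the form
\begin{equation}\label{eqn:example}
\begin{split}
&\sum_{i<j}(u_iv_j-u_jv_i)^2 + \sum_{a=1}^2\left(P_a(u)^2+P_a(v)^2\right)\\
&\quad+\varepsilon\sum_{i=0}^3
\left(w_i(u_i^3-3u_iv_i^2)+w_{i+4}(3u_i^2v_i-v_i^3)\right) + h(u,v,w).
\end{split}
\end{equation}
Here $\varepsilon$ is a small non-zero rational number, and $h$ is a general
rational quartic form in the ideal $(w_0,\dots,w_{M-1})^2$ which is close to
$|w|^2(|u|^2+|v|^2+|w|^2)$. Each point $y$ of $Y$ gives a line
$(u,v,w)=(sy,ty,0)$ on this quartic, so there are lines over every completion.
We will see that the quartic is smooth and has \emph{no other real lines},
however large $M$ is. Hence it has no rational line.

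Our main result determines all multidegrees for which this phenomenon occurs.

\begin{theorem}\label{thm:main}
Let $k$ be a number field with a real place. Let $r \geq 1$, let
$m \geq 10r+8$, and let $\dd=(d_1,\dots,d_c)$ be a tuple of integers
$d_i\geq 2$, not all odd. Then the smooth complete intersections of
multidegree $\dd$ and dimension $m$ over $k$ all satisfy the Hasse principle
for $r$-planes if and only if
$$\dd=(2) \quad \text{or} \quad \dd=(2,2).$$
\end{theorem}

The ``if'' part is due to Hasse and Minkowski and to \cite{BCR26}; the
converse is new. The bound on $m$ does not depend on $\dd$. The cases left
out of the statement are exactly those treated by Birch \cite{Bir57} and Peck
\cite{Pec49}, so the question is now settled in large dimension.

\begin{corollary}\label{cor:all}
Fix a number field $k$, an integer $r\geq 1$ and a multidegree $\dd$. In all
sufficiently large dimensions, the class of smooth complete intersections of
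multidegree $\dd$ over $k$ satisfies the Hasse principle for $r$-planes if and
only if $k$ is totally imaginary, or all $d_i$ are odd, or $\dd$ is $(2)$ or
$(2,2)$.
\end{corollary}

One would next like an obstruction which accounts for the failures. However,
the curve $Y$ in \eqref{eqn:example} can be replaced by anything at all,
without raising the degree.

\begin{theorem}\label{thm:universal}
Let $k$ be a number field with a real place $v$, and let $Y$ be a projective
scheme over $k$. Let $r \geq 1$, and let $\dd$ be a multidegree with an even
entry which is at least $4$. Then in every sufficiently large dimension there
is a smooth complete intersection $X$ of multidegree $\dd$ over $k$, with a
closed immersion $Y \to F_r(X)$, such that
$$Y(k_v)=F_r(X)(k_v) \quad \text{and} \quad Y(k)=F_r(X)(k).$$
\end{theorem}

\begin{corollary}\label{cor:H10}
Let $k$ be a number field with a real place.
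\begin{enumerate}
\item[(a)] There is a smooth quartic hypersurface $X$ over $k$ with no line
over $k$, for which the \'etale Brauer--Manin set of $F_1(X)$ is non-empty.
\item[(b)] Consider the smooth quartic hypersurfaces over $k$, of arbitrary
dimension, which contain a line over every completion. There is an algorithm
to decide which of them contain a line over $k$ if and only if Hilbert's tenth
problem over $k$ has a positive solution.
\end{enumerate}
\end{corollary}

Let us describe the method. We look for a linear functional which, applied to
the restrictions of the equations to a real plane, is strictly positive unless
the plane belongs to a prescribed family. For \eqref{eqn:example} it is
integration over a circle. Sums of squares have this property, but they are
singular along their real zeros. To make them smooth one must add terms which
vanish only to first order, and these would normally create many new real
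planes. We choose such terms so that the functional does not detect them to
first order. In \eqref{eqn:example} this comes down to the orthogonality of
harmonic cubics and linear forms. There are enough terms of this kind whenever
a simple inequality holds (Lemma \ref{lem:good}), and among the multidegrees
of Theorem \ref{thm:main} it is violated precisely by $(2)$ and $(2,2)$. When
the only even degree is $2$, we cannot use sums of squares to cut out $Y$.
We instead produce a variety over $\QQ$ with a single real plane, which is
irrational.

Some ingredients are familiar. It is classical that a singular variety may
have only singular real points, and the reduction of Diophantine problems to a
sum of squares of quadrics goes back to Skolem. Real solutions which are
forced to be irrational by positivity also occur in Scheiderer's work on sums
of squares \cite{Sch16}. The point here is that $X$ is smooth and of fixed
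multidegree.

In large dimension, the Fano schemes which we construct have no smooth real
point, as their real points lie on a subscheme of small dimension. So there is
no conflict with \cite{Bra14}, nor with Colliot-Th\'el\`ene's conjecture on
smooth rationally connected varieties. We prove nothing new about
intersections of two quadrics, for which the Hasse principle for $r$-planes is
expected from $2r+6$ variables onwards (see \cite{BCR26}).

\subsection*{Outline of the paper}
Section \ref{sec:real} contains the construction of smooth complete
intersections with prescribed real planes. In Section \ref{sec:even} we apply
it to prove Theorems \ref{thm:quartic} and \ref{thm:universal} and Corollary
\ref{cor:H10}. The proof of Theorem \ref{thm:main} occupies Section
\ref{sec:main}.

\subsection{Notation}
Throughout $r \geq 1$, and $k$ is a number field which we view as a subfield
of $\RR$ by means of a fixed real place. The entries of a multidegree are at
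least $2$. We write $S^e$ for the space of forms of degree $e$ in
$\xi=(\xi_0,\dots,\xi_r)$, over a field which will be clear from the context.
The symbol $|\cdot|$ denotes the Euclidean norm of a vector, of a matrix, or
of the coefficients of a form. A \emph{frame} of a real $r$-plane in
$\PP^{N-1}$ is an injective linear map $\RR^{r+1}\to\RR^N$ whose image is the
cone over that plane.

\section{Real planes on smooth complete intersections}\label{sec:real}

\subsection{A finite \'etale scheme}
The planes over the completions of $k$ will come from the following well-known
example (cf.~\cite{BB96}). Choose a prime $p\equiv 1 \bmod 9$ with
$\sqrt[3]{p}\notin k$. This is possible, as $k$ has only finitely many
subfields. Put
$$E=\QQ[t]/\big((t^2+3)(t^3-p)\big).$$

\begin{lemma}\label{lem:E}
The scheme $\Spec E$ has a point over every completion of $\QQ$. It has
exactly one real point, and it has no $k$-point.
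\end{lemma}
\begin{proof}
Let $q$ be a prime. If $q\equiv 1 \bmod 3$, then $-3$ is a square in $\QQ_q$.
If $q \equiv 2 \bmod 3$, then every unit of $\ZZ_q$ is a cube. Every element
of $1+9\ZZ_3$ is a cube. The only real root is $\sqrt[3]{p}$, which does not
lie in $k$.
\end{proof}

\subsection{Weights}
Let $\dd=(d_1,\dots,d_c)$ be a multidegree. A \emph{weight} is a tuple
$\lambda=(\lambda_1,\dots,\lambda_c)$, where $\lambda_i$ is a linear
functional on $S^{d_i}$. For a tuple $f=(f_i)$ with $f_i \in S^{d_i}$, we
write $\lambda(f)=\sum_i\lambda_i(f_i)$. Put
$$\Syz(\lambda)=\Big\{\psi\in\bigoplus_{i=1}^c S^{d_i-1} :
\lambda(\ell\psi)=0 \text{ for all }\ell\in S^1\Big\}.$$

\begin{definition}
A complex weight $\lambda$ is \emph{bad} if there are non-zero $\ell\in S^1$
and $\eta\in\CC^{r+1}$ such that, for every $i$, the functional
$\varphi\mapsto\lambda_i(\ell\varphi)$ on $S^{d_i-1}$ is a (possibly zero)
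multiple of evaluation at $\eta$. Otherwise it is \emph{good}.
\end{definition}

\begin{lemma}\label{lem:good}
\hfill
\begin{enumerate}
\item[(a)] If $\lambda$ is good, then the map $\Syz(\lambda)\to\CC^c$,
$\psi\mapsto\psi(\eta)$, is surjective for each non-zero $\eta \in \CC^{r+1}$.
\item[(b)] The bad weights form a proper Zariski closed subset, provided that
\begin{equation}\label{eqn:inequality}
\sum_{i=1}^c\left(\dim S^{d_i-1}-1\right)>2r.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If the map in (a) is not surjective, then some non-zero functional of the form
$\psi\mapsto\sum_i a_i\psi_i(\eta)$ vanishes on $\Syz(\lambda)$. By linear
algebra it equals $\psi\mapsto\lambda(\ell\psi)$ for some $\ell$, which is
necessarily non-zero. So $\lambda$ is bad.

For (b), fix $(\ell,\eta)\in\PP^r\times\PP^r$. Multiplication by $\ell$ is
injective, so the weights which are bad for this pair form a linear subspace
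whose codimension is the left-hand side of \eqref{eqn:inequality}. These
subspaces form a vector bundle over the projective variety
$\PP^r\times\PP^r$, which has dimension $2r$. Their union is therefore closed
and proper.
\end{proof}

\subsection{Seeds}
We now isolate the data from which our varieties are built. Assume that $d_1$
is even. A real weight $\lambda$ is \emph{positive} if $\lambda_1(f)>0$ for
every non-zero $f\in S^{d_1}$ which is non-negative on $\RR^{r+1}$.

\begin{definition}\label{def:seed}
A \emph{seed} of multidegree $\dd$ over $k$, in variables
$z=(z_1,\dots,z_N)$, consists of
\begin{itemize}
\item a tuple $g=(g_1,\dots,g_c)$ of forms in $k[z]$ of degrees
$d_1,\dots,d_c$, possibly zero;
\item a $c\times M$ matrix $\Psi$ of forms in $k[z]$, whose $i$th row has
degree $d_i-1$;
\item a positive weight $\lambda$, and a set $\mathcal P$ of real $r$-planes
in $\PP^{N-1}$.
\end{itemize}
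These are required to satisfy the following conditions.
\begin{enumerate}
\item[(S1)] The matrix $\Psi(z)$ has rank $c$ for all non-zero $z\in\CC^N$.
\item[(S2)] Let $\Pi$ be a real $r$-plane on which $g_1\leq 0$. Then there are
a neighbourhood $U$ of $\Pi$ in the real Grassmannian, a continuous choice of
frames $\zeta$ for the planes in $U$, and a constant $C>0$, with the following
properties. For each such frame we have
$$\Phi(\zeta):=\lambda(g\circ\zeta)\geq 0,$$
with equality only if the plane lies in $\mathcal P$. Moreover, for each
column $\psi$ of $\Psi$ and each real $\ell\in S^1$, we have
\begin{equation}\label{eqn:cross}
\big|\lambda\big(\ell\cdot(\psi\circ\zeta)\big)\big|
\leq C\,|\ell|\,\Phi(\zeta)^{1/2}.
\end{equation}
\end{enumerate}
\end{definition}

We are free to add equations and to adjust the number of columns.

\begin{lemma}\label{lem:pad}
Suppose given a seed of multidegree $(d_1,\dots,d_b)$ in $N$ variables. Let
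$\dd=(d_1,\dots,d_c)$ with $c\geq b$, and let $M\geq N+c-1$. Then there is a
seed of multidegree $\dd$ with $M$ columns, with the same
$z$, $g_1,\dots,g_b$ and $\mathcal P$, and with $g_i=0$ for $i>b$.
\end{lemma}
\begin{proof}
For $i>b$ put $g_i=0$ and $\lambda_i=0$, and extend the given columns by
zeros. For each $i>b$ and each $1\leq l\leq N$, add a column whose only
non-zero entry is $z_l^{d_i-1}$, in row $i$. This gives a seed of multidegree
$\dd$.

Now replace the columns by $M$ general $k$-linear combinations of them. This
preserves (S2). For fixed $z\neq 0$, the value at $z$ of the new matrix is a
surjective linear function of the chosen coefficients. The $c\times M$
matrices of rank less than $c$ have codimension $M-c+1>\dim\PP^{N-1}$, so a
general choice also satisfies (S1).
\end{proof}

\subsection{Smoothing}
Given a seed, we introduce one new variable $w_j$ for each column $\psi_j$ of
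$\Psi$. Let $H$ be the space of tuples $h=(h_1,\dots,h_c)$, where $h_i$ is a
form of degree $d_i$ in $(z,w)$ which lies in the ideal $(w_1,\dots,w_M)^2$.
It contains the element
$$h^0=\big(|w|^2(|z|^2+|w|^2)^{(d_1-2)/2},\,0,\dots,0\big).$$
Let $X_{\varepsilon,h}\subset\PP^{N+M-1}$ be the zero scheme of the $c$
components of
\begin{equation}\label{eqn:f}
f=g(z)+\varepsilon\sum_{j=1}^M w_j\psi_j(z)+h(z,w).
\end{equation}
We identify $\PP^{N-1}$ with the subspace $w=0$. It meets $X_{\varepsilon,h}$
in the scheme $g=0$.

\begin{proposition}\label{prop:smoothing}
There exist $\varepsilon\in k^*$ and $h\in H(k)$ such that $X_{\varepsilon,h}$
is a smooth complete intersection of multidegree $\dd$, and every real
$r$-plane on it belongs to $\mathcal P$.
\end{proposition}
\begin{proof}
We first show that the assertion about real planes holds for all real
$(\varepsilon,h)$ close enough to $(0,h^0)$. If not, there is a sequence
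$(\varepsilon_\nu,h_\nu)\to(0,h^0)$ with real planes
$L_\nu\subset X_{\varepsilon_\nu,h_\nu}$ which do not belong to $\mathcal P$.
By compactness, we may assume that $L_\nu$ converges to a plane $L$. On $L$ we
have
$$g_1(z)+|w|^2(|z|^2+|w|^2)^{(d_1-2)/2}=0.$$
Hence $L$ has no real point with $z=0$, and it projects isomorphically onto an
$r$-plane $\Pi\subset\PP^{N-1}$ on which $g_1\leq 0$. We apply (S2) to $\Pi$.
For large $\nu$, the projection of $L_\nu$ is an $r$-plane in $U$. Its frame
$\zeta_\nu$ lifts uniquely to a frame $x_\nu=(\zeta_\nu,\omega_\nu)$ of
$L_\nu$, and the $x_\nu$ converge to a frame of $L$.

Restrict \eqref{eqn:f} to $L_\nu$ and apply $\lambda$. Dropping the index
$\nu$, and writing $\omega_j\in S^1$ for the components of $\omega$, we obtain
\begin{equation}\label{eqn:identity}
0=\Phi(\zeta)
+\varepsilon\sum_j\lambda\big(\omega_j\cdot(\psi_j\circ\zeta)\big)
+\lambda(h^0\circ x)+\lambda\big((h-h^0)\circ x\big).
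\end{equation}
The constants below are independent of $\nu$. By \eqref{eqn:cross}, the second
term is $O(|\varepsilon|\,|\omega|\,\Phi(\zeta)^{1/2})$. As $x$ is bounded and
the components of $h-h^0$ lie in $(w_1,\dots,w_M)^2$, the last term is
$O(|h-h^0|\,|\omega|^2)$. Finally, there is $a>0$ with $|x(\xi)|\geq a|\xi|$
for all real $\xi$. Since $\lambda$ is positive, this gives
$$\lambda(h^0\circ x)\geq
a^{d_1-2}\lambda_1\big(|\omega(\xi)|^2|\xi|^{d_1-2}\big)\geq 2b|\omega|^2$$
for some $b>0$, the middle expression being a positive definite quadratic form
in $\omega$. So for large $\nu$, equation \eqref{eqn:identity} yields
$$0\geq\Phi(\zeta)-C'|\varepsilon|\,|\omega|\,\Phi(\zeta)^{1/2}+b|\omega|^2.$$
Once $\varepsilon$ is small, the right-hand side is a positive definite
quadratic form in $\Phi(\zeta)^{1/2}$ and $|\omega|$. Thus $\omega=0$ and
$\Phi(\zeta)=0$. This means that $L_\nu\in\mathcal P$, a contradiction.

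We turn to smoothness. Fix a small $\varepsilon\in k^*$. At a complex point
with $w=0$, the matrix of derivatives of $f$ with respect to $w$ is
$\varepsilon\Psi(z)$. This has rank $c$ by (S1), whatever $h$ is. At a point
with $w\neq 0$, the evaluation map $H(\CC)\to\CC^c$ is surjective. Hence the
scheme of pairs $((z:w),h)$ with $w\neq0$ and $f(z,w)=0$ is an affine bundle
over $\{w\neq 0\}$, and is smooth of codimension $c$. By generic smoothness,
its fibre over $h$ is smooth of codimension $c$ for all $h$ in a dense open
subset of $H$. The $k$-points of this open subset are dense in $H(\RR)$, so we
may choose one as close to $h^0$ as we wish.
\end{proof}

The dimension of $X_{\varepsilon,h}$ is $N+M-1-c$. Together with Lemma
\ref{lem:pad}, we obtain the form of the result which we shall use.

\begin{corollary}\label{cor:seed}
Suppose given a seed over $k$ of multidegree $(d_1,\dots,d_b)$ in $N$
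variables. Let $\dd=(d_1,\dots,d_c)$ with $c \geq b$, and let $m\geq 2N-2$.
Then there is a smooth complete intersection $X$ of multidegree $\dd$ and
dimension $m$ over $k$ which contains the scheme $\{g=0\}\subset\PP^{N-1}$,
and all of whose real $r$-planes belong to $\mathcal P$. \qed
\end{corollary}

\section{Equations of even degree at least four}\label{sec:even}

\subsection{Constructing the seed}
Let $d\geq 4$ be even. Let $Y\subset\PP^s$ be a closed subscheme over $k$
which is defined by quadrics, and which contains no line over $\CC$. Put
$N=(r+1)(s+1)$. We regard $z$ as an $(r+1)\times(s+1)$ matrix, and in this
section $z_0,\dots,z_s$ denote its columns. Let
$$\Sigma=\PP^r\times Y\subset\PP^{N-1}$$
be embedded by the Segre map.

\begin{proposition}\label{prop:even}
There is a seed of degree $(d)$ over $k$ in $N$ variables, such that $g$
vanishes on $\Sigma$ and
$\mathcal P=\{\PP^r\times\{y\}: y\in Y(\RR)\}$.
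\end{proposition}
\begin{proof}
Let $q_1,\dots,q_t$ be the $2\times 2$ minors of $z$, together with the
quadrics defining $Y$ evaluated at each row of $z$. These vanish on $\Sigma$
and have no other common zeros. Put
$$g=|z|^{d-4}(q_1^2+\dots+q_t^2).$$
Let $\lambda$ be integration over the unit sphere of $\RR^{r+1}$, which is a
positive weight. Let $\Psi$ be the row with entries $\varphi(z_i)$, where
$0\leq i\leq s$ and $\varphi$ runs over a rational basis of the harmonic forms
in $S^{d-1}$.

Let $\eta\in\CC^{r+1}$ be non-zero. As $r\geq 1$, the vectors $a$ with
$a\cdot a=0$ span $\CC^{r+1}$, so one of them has $a\cdot\eta\neq0$. The form
$(a\cdot\xi)^{d-1}$ is then harmonic and does not vanish at $\eta$. This
proves (S1).

Now let $\Pi$ be a real $r$-plane on which $g\leq 0$. Then $\Pi\subset\Sigma$.
A linear subspace of a Segre variety lies in a fibre of one of the two
projections. Since $Y$ contains no line, we have $\Pi=\PP^r\times\{y\}$ for
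some $y\in Y(\RR)$. Without loss of generality $y_0\neq0$. The planes in a
small neighbourhood $U$ of $\Pi$ then have unique frames of the form
$$\zeta(\xi)=(\xi,A_1\xi,\dots,A_s\xi),$$
where the $A_i$ are bounded real matrices. Put $A_0=I$, and write
$A_i=a_iI+B_i$ with $a_i \in \RR$ and $B_i$ of trace zero.

Clearly $\Phi(\zeta)\geq0$. If equality holds, then $g$ vanishes on the plane,
which therefore belongs to $\mathcal P$. On the unit sphere we have
$|\zeta(\xi)|\geq1$. Keeping only the minors which involve $z_0$, we find that
\begin{equation}\label{eqn:B}
\Phi(\zeta)\geq\sum_{i=1}^s\int_{|\xi|=1}|\xi\wedge B_i\xi|^2
\gg\sum_{i=1}^s|B_i|^2.
\end{equation}
Indeed, if $\xi\wedge B\xi$ vanishes identically then $B$ is scalar, so the
integral is a positive definite quadratic form on the matrices of trace zero.

Spherical harmonics of different degrees are orthogonal, and $d-1\neq1$. Hence
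$\lambda(\ell\varphi)=0$ for all $\ell\in S^1$. It follows that
$$\lambda\big(\ell(\xi)\varphi(A_i\xi)\big)
=a_i^{d-1}\lambda(\ell\varphi)+O(|\ell|\,|B_i|)=O(|\ell|\,|B_i|).$$
Combined with \eqref{eqn:B}, this gives \eqref{eqn:cross} and completes the
proof of (S2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}
After a Veronese embedding of sufficiently large degree, $Y\subset\PP^s$ is
defined by quadrics \cite[Thm.~1]{Mum70} and contains no line. Order $\dd$ so
that $d_1\geq4$ is even, and apply Corollary \ref{cor:seed} to the seed of
Proposition \ref{prop:even}. In every dimension
\begin{equation}\label{eqn:dimension}
m\geq2(r+1)(s+1)-2
\end{equation}
we obtain a smooth $X$ which contains $\Sigma$. The map
$y\mapsto\PP^r\times\{y\}$ is a closed immersion of $\PP^s$ into the
Grassmannian, and it restricts to a closed immersion $Y\to F_r(X)$. By
construction this is bijective on real points. A $k$-point of $F_r(X)$ is in
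particular a real point, so it lies on the closed subscheme $Y$. \qed

\subsection{Proof of Theorem \ref{thm:quartic}}
This is the case $r=1$ and $\dd=(4)$ of the following.

\begin{proposition}\label{prop:failure}
Suppose that $\dd$ has an even entry which is at least $4$, and let
$m\geq8r+6$. Then some smooth complete intersection of multidegree $\dd$ and
dimension $m$ over $k$ fails the Hasse principle for $r$-planes.
\end{proposition}
\begin{proof}
The scheme $Y=\Spec(E\otimes k)$ is the zero locus in $\PP^1$ of a binary
quintic form $F(t_0,t_1)$. Embed $\PP^1$ in $\PP^3$ as a twisted cubic. Then
$Y$ is defined by the quadrics through the twisted cubic, together with two
quadrics which restrict to $t_0F$ and $t_1F$. So we may take $s=3$ in
\eqref{eqn:dimension}, and the result follows from Lemma~\ref{lem:E}.
\end{proof}

The form \eqref{eqn:example} is \eqref{eqn:f} for the seed attached to the
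Lind--Reichardt curve, with $M-8$ zero columns added to $\Psi$. The claims made
about it follow from the proof of Proposition \ref{prop:smoothing}.

\subsection{Proof of Corollary \ref{cor:H10}}
Poonen \cite{Poo10} has constructed, over any number field, a smooth
projective threefold $Y$ which has no rational point but has non-empty \'etale
Brauer--Manin set. This set is functorial, so (a) follows on applying Theorem
\ref{thm:universal} to $Y$.

In (b), a positive solution to Hilbert's tenth problem over $k$ clearly
decides whether $F_1(X)$ has a $k$-point. For the converse we use
\cite[Thm.~1.1]{Poo09}: if the existence of a $k$-point is decidable for
smooth projective geometrically integral varieties, then it is decidable for
all varieties over $k$. Given such a variety $Y_0$, put
$Y=Y_0\sqcup\Spec(E\otimes k)$. Compute an embedding of $Y$ as above, and the
forms $g$ and $\Psi$ of Proposition \ref{prop:even} with $r=1$ and $d=4$.

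Now run through the pairs $(\varepsilon,h)$ over $k$ until $X_{\varepsilon,h}$
is smooth and all its real lines come from $Y(\RR)$. The first condition is
decidable by elimination theory, and the second by Tarski's theorem
\cite{Tar51}. The search terminates by Proposition \ref{prop:smoothing}. By
Lemma \ref{lem:E}, the resulting quartic has a line over every completion of
$k$, and it has a line over $k$ if and only if $Y_0(k)\neq\emptyset$. \qed

\begin{remark}
The same proof applies to $r$-planes on hypersurfaces of any fixed even degree
$d\geq4$.
\end{remark}

\section{The Hasse principle for planes on complete intersections}
\label{sec:main}

\subsection{Proof strategy}
We now prove Theorem \ref{thm:main}. For $\dd=(2)$, the Hasse principle for
$r$-planes follows from the Hasse--Minkowski theorem and Witt cancellation, by
splitting off hyperbolic planes one at a time. For $\dd=(2,2)$, it holds in at
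least $3r+8$ variables by \cite[Cor.~1.2]{BCR26}, hence whenever
$m\geq 3r+5$.

For all other $\dd$ we need a counter-example. By Proposition
\ref{prop:failure}, we may assume that the only even entry of $\dd$ is $2$.
After reordering, $\dd$ then begins with
\begin{equation}\label{eqn:types}
(2,d) \text{ for some } d\geq3, \qquad\text{or}\qquad (2,2,2).
\end{equation}
For each of these two types we construct a seed over $\QQ$ which vanishes on
five planes, indexed by the geometric points of $\Spec E$. Any condition which
we impose along the real plane must also be imposed along its Galois
conjugates. We gain the necessary freedom by taking the weight to be defined
over $E$, so that its real and complex conjugates may be chosen independently.

\subsection{The set-up}
Fix one of the types \eqref{eqn:types}. Let $\sigma_0,\dots,\sigma_4$ be the
homomorphisms $E\to\CC$, where $\sigma_0$ is real,
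$\sigma_3=\overline{\sigma_1}$ and $\sigma_4=\overline{\sigma_2}$. We write
$\bar\jmath$ for the index of $\overline{\sigma_j}$. Let $V=E^{r+1}$, a vector
space of dimension $N=5(r+1)$ over $\QQ$. The $\sigma_j$ identify $V_\CC$ with
the space of tuples $(z_0,\dots,z_4)$, where $z_j\in\CC^{r+1}$. The real
points are given by $z_{\bar\jmath}=\overline{z_j}$.

Let $\Pi_j \subset \PP(V_\CC)$ be the $r$-plane on which $z_l=0$ for all
$l\neq j$. We use $\xi=z_j$ as coordinates on it. These five planes are the
geometric points of a closed subscheme of the Grassmannian which is isomorphic
to $\Spec E$.

We identify a functional $\lambda_i$ on $S^2$ with the symmetric matrix
$(\lambda_i(\xi_a\xi_b))$. Since $d_1=2$, a real weight is positive when
$\lambda_1$ is positive definite. For a weight $\lambda$ with coefficients in
$E$, put $\lambda^{(j)}=\sigma_j(\lambda)$. We choose $\lambda$ such that:
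\begin{enumerate}
\item[(i)] all the $\lambda^{(j)}$ are good;
\item[(ii)] $\lambda^{(0)}$ is close to $(I,0)$ or to $(I,0,0)$, according to
the type;
\item[(iii)] in type $(2,2,2)$, both $\lambda^{(1)}$ and $\lambda^{(2)}$ are
close to $(0,I,\sqrt{-1}\,I)$.
\end{enumerate}
To see that this is possible, note that the left-hand side of
\eqref{eqn:inequality} is $3r$ in type $(2,2,2)$, and is at least
$r+r(r+3)/2$ in type $(2,d)$. Both exceed $2r$. So by Lemma
\ref{lem:good}(b), our conditions define a non-empty open set of triples
$(\lambda^{(0)},\lambda^{(1)},\lambda^{(2)})$. It remains to use that $E$ is
dense in $\RR\times\CC^2$.

Let $\mathcal S$ be the space of tuples $\psi=(\psi_i)$ of forms on $V_\CC$,
of degrees $d_i-1$, such that
$$\psi|_{\Pi_j}\in\Syz(\lambda^{(j)}) \qquad \text{for } j=0,\dots,4.$$
Let $\mathcal G$ be the space of tuples $g=(g_i)$ of forms on $V_\CC$, of
degrees $d_i$, which vanish on every $\Pi_j$ and all of whose first partial
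derivatives lie in $\mathcal S$. The group $\Aut(\CC)$ permutes the pairs
$(\Pi_j,\lambda^{(j)})$, compatibly with the coordinates $\xi$. Hence both
$\mathcal S$ and $\mathcal G$ are defined over $\QQ$.

The real planes near $\Pi_0$ have unique frames of the form
$$\zeta_A(\xi)=(\xi,A_1\xi,A_2\xi,\overline{A_1}\xi,\overline{A_2}\xi),$$
where $A=(A_1,A_2)$ is a pair of complex matrices. For $g\in\mathcal G(\RR)$,
put
$$\Phi_g(A)=\lambda^{(0)}(g\circ\zeta_A).$$
This is a real polynomial in the real and imaginary parts of $A$. It has no
constant term, as $g$ vanishes on $\Pi_0$. Its linear part is a sum of terms
$\lambda^{(0)}(\ell\cdot\partial g|_{\Pi_0})$, where $\ell \in S^1$ and
$\partial g$ is a partial derivative of $g$. These vanish, as
$\partial g\in\mathcal S$.

\subsection{A real solution}

\begin{lemma}\label{lem:real}
There exists $g^*\in\mathcal G(\RR)$ such that $g_1^*=|z_1|^2+|z_2|^2$ on
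$V_\RR$, and such that the quadratic part of $\Phi_{g^*}$ is positive
definite.
\end{lemma}
\begin{proof}
We take $g_1^*=z_1\cdot z_3+z_2\cdot z_4$. Its contribution to $\Phi_{g^*}$ is
\begin{equation}\label{eqn:main_term}
\lambda_1^{(0)}\big(|A_1\xi|^2+|A_2\xi|^2\big),
\end{equation}
which is at least $|A|^2/2$ by (ii).

\smallskip\noindent\emph{Type $(2,d)$.}
For each $j$, the linear map
$$S^{d-1}\to(S^1)^\vee,\qquad
\varphi\mapsto\big(\ell\mapsto\lambda_2^{(j)}(\ell\varphi)\big),$$
is surjective. For otherwise $\lambda_2^{(j)}$ would vanish on $\ell S^{d-1}$
for some $\ell\neq0$. Since every functional on $S^1$ is a multiple of
evaluation at a point, the weight $\lambda^{(j)}$ would then be bad.

So for $j=1,2$ and $0\leq a\leq r$, there is $\varphi_{ja}\in S^{d-1}$ with
$(\xi_a,\varphi_{ja})\in\Syz(\lambda^{(j)})$. Let $\varphi_{\bar\jmath a}$ be
the complex conjugate form, and put
$$g_2^*=\sum_{j=1}^4\sum_{a=0}^r z_{\bar\jmath,a}\,\varphi_{ja}(z_j).$$
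Then $g^*$ is real and vanishes on all five planes. All its first derivatives
vanish on $\Pi_0$. Let $j\neq0$. As $d-1\geq2$, the derivative of $g^*$ with
respect to $z_{\bar\jmath,a}$ restricts to $(\xi_a,\varphi_{ja})$ on $\Pi_j$,
and the derivatives in the variables $z_l$ with $l\neq\bar\jmath$ restrict to
zero. Thus $g^*\in\mathcal G(\RR)$. The contribution of $g_2^*$ to
$\Phi_{g^*}$ is homogeneous of degree $d\geq3$, so the quadratic part is
\eqref{eqn:main_term}.

\smallskip\noindent\emph{Type $(2,2,2)$.}
The map $(T_2,T_3)\mapsto T_2+\sqrt{-1}\,T_3$ is an $\RR$-linear isomorphism
from pairs of Hermitian matrices to complex matrices. Hence by (iii), for
$j=1,2$ there are Hermitian matrices $T_{2j}$ and $T_{3j}$, close to zero,
such that
\begin{equation}\label{eqn:T}
\lambda_1^{(j)}+T_{2j}\lambda_2^{(j)}+T_{3j}\lambda_3^{(j)}=0.
\end{equation}
Put $T_{1j}=I$ and
$$g_i^*=z_3^{\mathsf T}\,T_{i1}\,z_1+z_4^{\mathsf T}\,T_{i2}\,z_2,
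\qquad i=1,2,3.$$
These forms are real and vanish on all five planes, and their first
derivatives vanish on $\Pi_0$. On $\Pi_j$ with $j=1,2$, the only non-zero
derivatives of $g^*$ are those with respect to the $z_{\bar\jmath,a}$. These
are the tuples $\psi=((T_{ij}\xi)_a)_{i}$. The number
$\lambda^{(j)}(\xi_b\psi)$ is the $(a,b)$ entry of the left-hand side of
\eqref{eqn:T}, so $\psi\in\Syz(\lambda^{(j)})$. The conditions on $\Pi_3$ and
$\Pi_4$ follow by complex conjugation. Thus $g^*\in\mathcal G(\RR)$. Finally,
$g_2^*$ and $g_3^*$ contribute at most $|A|^2/4$ in absolute value to
$\Phi_{g^*}$, provided that the approximations in (ii) and (iii) are close
enough.
\end{proof}

\subsection{A rational solution}

\begin{proposition}\label{prop:quadrics}
For each of the types \eqref{eqn:types} there is a seed over $\QQ$ in $5(r+1)$
variables, such that $g$ vanishes on $\Pi_0,\dots,\Pi_4$ and
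$\mathcal P=\{\Pi_0\}$.
\end{proposition}
\begin{proof}
We use the positive weight $\lambda^{(0)}$, and let the columns of $\Psi$ be a
basis of $\mathcal S(\QQ)$. If $\psi\in\Syz(\lambda^{(j)})$, then the tuple
$\psi(z_j)$ lies in $\mathcal S$, since it vanishes on the other four planes.
A non-zero $z\in V_\CC$ has $z_j\neq0$ for some $j$. So (S1) follows from (i)
and Lemma \ref{lem:good}(a).

Let $g^*$ be as in Lemma \ref{lem:real}. For $g\in\mathcal G(\RR)$, the
polynomial $\Phi_g$ depends linearly on $g$ and has no terms of degree less
than $2$. Hence there are $b,\delta>0$ such that, for all
$g\in\mathcal G(\RR)$ close to $g^*$, we have
\begin{equation}\label{eqn:Hessian}
\Phi_g(A)\geq b|A|^2 \qquad\text{whenever } |A|<\delta.
\end{equation}
Let $U$ be the open set of real planes with frames $\zeta_A$, where
$|A|<\delta$. The only real $r$-plane on which $g_1^*\leq0$ is $\Pi_0$. As the
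complement of $U$ in the Grassmannian is compact, it follows that for $g$
close to $g^*$, every real $r$-plane on which $g_1\leq0$ lies in $U$.

Since $\mathcal G$ is defined over $\QQ$, we may choose $g\in\mathcal G(\QQ)$
with both these properties. For a column $\psi$ of $\Psi$, the quantity
$\lambda^{(0)}(\ell\cdot(\psi\circ\zeta_A))$ vanishes at $A=0$, so it is
$O(|\ell|\,|A|)$ on $U$. Together with \eqref{eqn:Hessian}, this proves (S2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\dd$ begins with one of the types \eqref{eqn:types}, and let
$m\geq10r+8=2N-2$. Apply Corollary \ref{cor:seed} over $\QQ$ to the seed of
Proposition \ref{prop:quadrics}. We obtain a smooth complete intersection $X$
over $\QQ$, of multidegree $\dd$ and dimension $m$, such that $F_r(X)$
contains $\Spec E$ and has no real point other than $\Pi_0$.

By Lemma \ref{lem:E}, the variety $X$ contains an $r$-plane over every
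completion of $\QQ$, hence over every completion of $k$. An $r$-plane over $k$
would be real, so it would be equal to $\Pi_0$. It would then give a $k$-point
of $\Spec E$, and there is none. Thus $X_k$ fails the Hasse principle for
$r$-planes. \qed

\subsection{Proof of Corollary \ref{cor:all}}
Suppose that all $d_i$ are odd, or that the field is totally imaginary. Then
every system of forms of multidegree $\dd$ in sufficiently many variables
vanishes on a rational $r$-plane, by \cite{Bir57} and \cite{Pec49}
respectively. Theorem \ref{thm:main} covers all remaining cases. \qed

\end{document}
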